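\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\mn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Nex}{N_{\rm ex}}

\begin{document}
\title{Wave chaos and the depletion of a Bose-Einstein condensate up to the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact dynamics of $N$ one-dimensional bosons with contact interactions in a bounded potential landscape. We prove that the stretching exponents of the Gross-Pitaevskii equation determine the occupations of the excited natural orbitals. The relative error is controlled by the depleted fraction and by a distortion factor computed from the mean field. For typical chaotic trajectories with Lyapunov exponent $\lambda$, $N^{\alpha+o(1)}$ atoms have left the condensate at time $\alpha\ln N/2\lambda$, for every $0<\alpha<1$. Unstable stationary states, which exist in arbitrarily shallow lattices, lose a finite fraction of their atoms at a time that we determine up to a bounded error.
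\end{abstract}

\section{Introduction}
Bose-Einstein condensates (BECs) in optical lattices and disorder potentials allow the motion of an interacting quantum system to be followed under controlled conditions (see e.g.~\cite{Mor06,Bil08}). Their standard description, the Gross-Pitaevskii equation (GPE), is non-linear, and nearby solutions can separate as $e^{\lambda t}$ \cite{Bre11}. The question arises what this wave chaos implies for the linear many-body dynamics.

Castin and Dum showed within a Bogoliubov expansion that the non-condensed atoms obey the linearized GPE, so that instability causes depletion \cite{Cas97} (see also \cite{Gar00}). For scattering at shallow landscapes, B\v rezinov\'a \emph{et al} found in two-orbital simulations that depletion accompanies wave chaos, while coarse-grained observables remain accurate \cite{Bre12,Bre13}. Han and Wu argued that the mean field fails at an Ehrenfest time proportional to $\ln N$ \cite{Han16}. Closest to the present work, Wanzenb\"ock \emph{et al} identified the depletion rate with the growth rate of the squared distance between GPE solutions, $2\lambda$ in our notation \cite{Wan20}. They used the truncated Wigner approximation and assumed its validity up to the time $\ln N/2\lambda$.

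Rigorous derivations of mean-field and Bogoliubov theory \cite{Rod09,Pic11,Lew15} have errors that grow with a Gronwall constant unrelated to $\lambda$. They therefore end at a small multiple of $\ln N$. Longer times have been reached for dispersing \cite{Nam25} and for stable condensates \cite{Ben26}. For contact interactions the mean-field limit is known \cite{Amm12}, with a trace-norm error of order $N^{-1/6}e^{Ct}$ \cite{Ros19}. Logarithmic time scales have also been analyzed for finitely many degrees of freedom \cite{Com97} and for classical particles \cite{HanK16}.

In the following we derive the relation between wave chaos and depletion from the many-body Schr\"odinger equation, with no truncation of the orbital space. We obtain matching upper and lower bounds for the occupation numbers, valid over the whole period of exponential growth. To our knowledge, they give the first proof that a mean-field instability depletes a continuum BEC macroscopically at the Ehrenfest time. The central idea is to separate off the strongly depleted part of the wavefunction after each time step. Its norm cannot grow, and the rest is amplified only at the mean-field rate.

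\section{Theoretical description of the condensate and its excitations}
We set $\hbar=m=1$ and consider, on the line or on a ring, the Hamiltonian (defined by its quadratic form)
\begin{equation}\label{eq:H}
H=\sum_{i=1}^N h_i+\frac{1}{N-1}\sum_{i<j}w(x_i-x_j),\qquad h=-\tfrac12\partial_x^2+V(x),\qquad w=g\delta .
\end{equation}
The landscape $V$ is any bounded real function. The non-linearity $g$ is independent of $N$ and may have either sign. The initial state is the pure condensate $\Psi(0)=\psi(0)^{\otimes N}$, with $\psi(0)$ normalized and in the Sobolev space $H^1$.

We fix a time step $\tau>0$. Unless stated otherwise, the positive constants $C,c$ depend only on $g$, $\sup|V|$, $\|\psi(0)\|_{H^1}$, $\tau$ and the length of the ring.

\subsection{The linearized Gross-Pitaevskii equation}
The GPE reads $i\partial_t\psi=(h+v)\psi$ with $v=w*|\psi|^2$. Conservation of norm and energy gives $|\psi(x,t)|\le C$ for all times. Let $p=|\psi\rangle\langle\psi|$ and $q=1-p$. An infinitesimal deviation $u\perp\psi$ obeys
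\begin{equation}\label{eq:lin}
i\partial_tu=(h+v)u+q\,\psi\,w*(\psi^*u+\psi u^*).
\end{equation}
We split its real-linear propagator into a linear and an antilinear part, $S(t,s)=S_++S_-$. Since ${\rm Im}\langle u,u'\rangle$ is conserved, $S^{-1}=S_+^\dagger-S_-^\dagger$, where adjoints refer to ${\rm Re}\langle\cdot,\cdot\rangle$. Consequently $S$, $S_+$ and $S_-$ have the singular values $e^{\pm r_j}$, $\cosh r_j$ and $\sinh r_j$, with stretching exponents $r_1\ge r_2\ge\dots\ge0$. We define the total stretching by
\begin{equation}
\Lambda(t,s)^2=\Lambda(s,t)^2=1+\sum_j\sinh^2r_j(t,s),\qquad \Lambda(t)=\Lambda(t,0).
\end{equation}
The appendix shows that $\Lambda(t,s)\le C$ for $|t-s|\le\tau$. Moreover,
\begin{gather}
\Lambda(t,r)\le2\Lambda(t,s)\Lambda(s,r),\label{eq:sub}\\
\sum_jr_j^2\le C(1+|t-s|)^2,\qquad \tfrac12\|S\|\le\Lambda\le C(1+|t-s|)\|S\|.\label{eq:comp}
\end{gather}
For Eq.~\ref{eq:sub}, write the two factors as $\cosh a$ and $\cosh a'$. The antilinear part of the product then has Hilbert-Schmidt norm at most $\sinh(a+a')$. For Eq.~\ref{eq:comp}, note that $e^{r_1+\dots+r_j}$ is the norm of the $j$th exterior power of $S$. The partial sums of the $r_j$ are thus subadditive in time, and by majorization so is $(\sum r_j^2)^{1/2}$. We divide $[s,t]$ into unit intervals and use $r\le\sinh r\le r\cosh r$. The constant in Eq.~\ref{eq:comp} does not depend on $\tau$.

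\subsection{Excitation operators}
Following \cite{Pic11} we count the atoms outside $\psi(t)$ by $\mathcal N=\sum_iq_i$, and we set $\nu_0=\mathcal N/N$ and $\nu=(\mathcal N+1)/N$. These operators always refer to the time of the state on which they act. Transitions out of and into the condensate are described by
\begin{equation}\label{eq:O}
A(O)=\frac1N\sum_{i=1}^NO_i,\qquad O=\sum_\mu e_\mu\otimes\big(|f_\mu\rangle\langle\psi|-|\psi\rangle\langle\tilde f_\mu|\big),\qquad f_\mu,\tilde f_\mu\perp\psi .
\end{equation}
The orthonormal vectors $e_\mu$ lie in an auxiliary copy of $L^2$ and label the components. The operator norm $\|O\|^2$ is the larger of $\sum_\mu\|f_\mu\|^2$ and $\sup_{\|u\|=1}\sum_\mu|\langle\tilde f_\mu,u\rangle|^2$.

We transport $O$ from time $t$ to time $s$ by the replacement $(f,\tilde f)\to(S_+f+S_-\tilde f,\,S_+\tilde f+S_-f)$ with $S=S(s,t)$, and call the result $O^{t\to s}$. Transports compose like the propagators. The Cauchy-Schwarz inequality gives
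\begin{equation}\label{eq:norms}
\|O^{t\to s}\|\le2\Lambda(t,s)\|O\|,\qquad \|A(O)\Phi\|\le2\|O\|\,\|\nu^{1/2}\Phi\|.
\end{equation}
A special case is $O_*=\sum_\mu e_\mu\otimes|\psi\rangle\langle u_\mu|$, where $u_\mu$ is an orthonormal basis of the range of $q$. On bosonic states $b=A(O_*)$ satisfies
\begin{equation}\label{eq:b}
b^\dagger b=\nu_0(1-\nu_0+1/N),\qquad b\,\nu_0=\nu\,b .
\end{equation}

The many-body dynamics enters through two short-time estimates, proved in the appendix. For $0\le t-s\le\tau$, $W=e^{-i(t-s)H}$ and every $\Phi$,
\begin{gather}
\|\nu^\alpha W\Phi\|\le C\|\nu^\alpha\Phi\|\qquad(\alpha=\tfrac12,1),\label{eq:short1}\\
\|A(O)W\Phi-WA(O^{t\to s})\Phi\|\le C\|O\|\,\|\nu\Phi\|.\label{eq:short2}
\end{gather}
They require no bound on the energy of $\Phi$. This will allow us to cut the wavefunction repeatedly.

\subsection{Observables}
Let $N\gamma$ be the one-particle density matrix, with occupation numbers $n_1^{\rm NO}\ge n_2^{\rm NO}\ge\dots$. We define the depletion as $\Nex=N-n_1^{\rm NO}$ \cite{Pen56}. A lower bound on $\Nex$ thus excludes full condensation into any orbital, whether or not it solves the GPE.

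We also consider averages $\hat o=N^{-1}\sum_io_i$ of bounded Hermitian operators $o$. For a function $o(x)$, the standard deviation $\Delta\hat o$ measures the diagonal two-particle correlation function,
\begin{equation}\label{eq:g2}
N^2(\Delta\hat o)^2=\int dx\,o^2\rho+\int dx\,dx'\,o(x)o(x')\rho(x)\rho(x')\,[g^{(2)}(x,x')-1],
\end{equation}
where $\rho$ is the particle density.

\section{Depletion in periodic and disorder potentials}
For a final time $T$ let $J=\lceil T/\tau\rceil$, $t_k=\min(k\tau,T)$ and $\ell_k=\Lambda(t_k,t_{k-1})$. We define the distortion factor
\begin{equation}\label{eq:K}
K(T)=\sum_{k=0}^JP_k\left(\frac{\Lambda(t_k)}{\Lambda(T)}\right)^{3/2}\ge1,\qquad P_k=\prod_{i=k+1}^J15\,\ell_i .
\end{equation}
It depends only on the GPE trajectory. Our main result is the following.

\emph{There are constants $c,C$ such that, for all $N\ge2$ and $T>0$ with $\varepsilon\equiv K(T)^2\Lambda(T)/\sqrt N\le c$, the exact occupation numbers obey}
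\begin{equation}\label{eq:main}
\sum_{j\ge1}\big|n^{\rm NO}_{j+1}(T)-\sinh^2r_j(T,0)\big|\le C\varepsilon\,\Lambda(T)^2 .
\end{equation}
\emph{In particular, $\Nex(T)+1=\Lambda(T)^2\,[1+O(\varepsilon)]$.}

The leading term is that of Bogoliubov theory \cite{Cas97}. What is new is the error bound, whose constants do not depend on $T$. When $K$ is bounded, the relative error is at most of the order of the square root of the depleted fraction. No assumption about chaos is needed, so Eq.~\ref{eq:main} also covers the transient instability of an expanding cloud. We prove it in Secs.~\ref{sec:growth} and \ref{sec:occ} and estimate $K$ in Secs.~\ref{sec:chaos} and \ref{sec:life}.

\subsection{Growth of excitations}\label{sec:growth}
We combine a cutoff in the number of excitations (cf.~\cite{Rod09}) with a bootstrap of the kind used for non-linear instabilities \cite{Guo95}. Let $\chi$ project onto $\nu_0\le\eta$, and let $\bar\chi=1-\chi$. The threshold $\eta\le1/2$ is chosen below. Since $N\ge c^{-2}$, we may assume $\eta N\ge1$. Constants independent of $\eta$ are written $C_0$.

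Let $\Phi$ be a normalized bosonic state with at most $m$ atoms outside $\psi(0)$. No constant will depend on $m$. We set
\begin{gather}
\Psi_k=e^{-it_kH}\Phi,\qquad Z_k(O)=e^{-it_kH}A(O^{t_k\to0})\Phi,\nonumber\\
d_k=\sup_{\|O\|\le1}\|A(O)\chi\Psi_k-Z_k(O)\|+\sqrt\eta\,\|\bar\chi\Psi_k\|.
\end{gather}
Thus $d_k$ measures the failure of the linearized dynamics. Let $z_k^m$ be the supremum of $\|\nu^{1/2}\Psi_k\|$ over all such $\Phi$, and put
\[
\sigma_k=\Lambda(t_k)/\sqrt N,\qquad s_k=\sqrt{m+1}\,\sigma_kz_k^{m+1}\ge1/N .
\]
The operator $A(O)$ creates at most one excitation. For $\|O\|\le1$, Eqs.~\ref{eq:sub}, \ref{eq:norms} and \ref{eq:short1} therefore give
\begin{equation}\label{eq:Z}
\|Z_k(O)\|\le4\sqrt{m+1}\,\sigma_k,\qquad\|\nu^{1/2}Z_k(O)\|\le4s_k,\qquad s_{k+1}\le C_0s_k .
\end{equation}
Initially, $d_0\le3\|\nu^{1/2}\bar\chi\Phi\|\le3\eta^{-1/2}\|\nu\Phi\|\le Cs_0$.

On the range of $\chi$, Eq.~\ref{eq:b} implies $\nu_0\le2b^\dagger b$ and $\nu_0^2\le2b^\dagger\nu b$. The vector $b\chi\Psi_k$ is supported in $\nu\le\eta$ and lies within $d_k$ of $Z_k(O_*)$. Hence
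\begin{align}
\|\nu\chi\Psi_k\|&\le N^{-1}+\sqrt2\,\|\nu^{1/2}b\chi\Psi_k\|\le2\sqrt\eta\,d_k+7s_k,\label{eq:low}\\
\|\nu^{1/2}\Psi_k\|&\le N^{-1/2}+\sqrt2\,\|b\chi\Psi_k\|+\|\bar\chi\Psi_k\|\le7\sqrt{m+1}\,\sigma_k+Cd_k .\label{eq:z}
\end{align}

We now advance by one step and write $\Psi_{k+1}=\Psi'+\Psi''$, with $\Psi'=W\chi\Psi_k$ and $\Psi''=W\bar\chi\Psi_k$. By unitarity, $\sqrt\eta\,\|\Psi''\|\le d_k$. For the other part, Eqs.~\ref{eq:norms} and \ref{eq:short2} yield
\begin{equation}\label{eq:Delta}
\Delta\equiv\sup_{\|O\|\le1}\|A(O)\Psi'-Z_{k+1}(O)\|\le2\ell_{k+1}d_k+C_0\|\nu\chi\Psi_k\|.
\end{equation}
Some of $\Psi'$ crosses the threshold during the step. We have $\nu_0\le b^\dagger b+\nu^2$, and $b\bar\chi\Psi'$ is the projection of $b\Psi'$ onto $\nu>\eta$. With Eqs.~\ref{eq:short1} and \ref{eq:Z} this gives
\begin{equation}\label{eq:cross}
\|\nu_0^{1/2}\bar\chi\Psi'\|\le\Delta+4\eta^{-1/2}s_{k+1}+C_0\|\nu\chi\Psi_k\|.
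\end{equation}
Next we insert $\chi\Psi_{k+1}=\Psi'-\bar\chi\Psi'+\chi\Psi''$ into $d_{k+1}$. Since $\nu\le2\nu_0$ on the range of $\bar\chi$ and $\nu\le2\eta$ on that of $\chi$, Eqs.~\ref{eq:norms}, \ref{eq:low}, \ref{eq:Delta} and \ref{eq:cross} give
\[
d_{k+1}\le\Delta+4\|\nu_0^{1/2}\bar\chi\Psi'\|+4d_k\le(10\ell_{k+1}+4+C_0\sqrt\eta)\,d_k+Cs_k .
\]
We fix $\eta$ such that $C_0\sqrt\eta\le1$. Then
\begin{equation}\label{eq:rec}
d_{k+1}\le15\,\ell_{k+1}d_k+Cs_k,\qquad\text{so that}\qquad P_kd_k\le C\sum_{j<k}P_js_j\quad(k\ge1).
\end{equation}
The constants of the short-time estimates have dropped out of the amplification factor.

The source $s_j$ involves states with one more excitation. We close this hierarchy by showing, by induction on $k$ and for all $m$ at once, that
\begin{equation}\label{eq:ind}
z_k^m\le8(m+1)\sigma_k .
\end{equation}
This is clear for $k=0$. Suppose it holds for all $j<k$. Since also $z_j^{m+1}\le\sqrt2$, we have $z_j^{m+1}\le C[(m+1)\sigma_j]^{1/2}$ and $s_j\le C(m+1)\sigma_j^{3/2}$. Eqs.~\ref{eq:K} and \ref{eq:rec} give $P_kd_k\le C(m+1)K\sigma_J^{3/2}$. By Eq.~\ref{eq:sub}, $\sigma_J\le P_k\sigma_k$, and therefore $d_k\le C(m+1)\sqrt\varepsilon\,\sigma_k$. For small $c$, Eq.~\ref{eq:z} now gives Eq.~\ref{eq:ind}.

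Finally we take $m=0$, i.e.~$\Phi=\Psi(0)$, and write $\sigma=\sigma_J$. Eq.~\ref{eq:ind} gives $s_j\le16\sigma_j^2$, and Eq.~\ref{eq:K} gives $\sigma_j^{1/2}\le K^{1/3}\sigma^{1/2}$. Thus $d_J+s_J\le C\sum_{j\le J}P_j\sigma_j^2\le C\varepsilon\sigma$. Because $\|\bar\chi\Psi(T)\|\le Cd_J$, the cutoff can be removed from $d_J$ and from Eq.~\ref{eq:low}:
\begin{equation}\label{eq:final}
\|A(O)\Psi(T)-Z_J(O)\|\le C\varepsilon\sigma\|O\|,\qquad\|\nu\Psi(T)\|\le C\varepsilon\sigma .
\end{equation}

\subsection{Occupation numbers and coarse-grained observables}\label{sec:occ}
Here $S=S(T,0)$. The $\mu$th component of $Z_J(O_*)$ is the exact time evolution of a state with one atom in the orbital $S_-^\dagger u_\mu/\sqrt N$ and all others in $\psi(0)$. These components are orthogonal to $\Psi(T)$, and their Gram matrix represents $S_-S_-^\dagger/N$. The Gram matrix of the components of $b\Psi(T)$ represents $q\gamma q$, up to a positive matrix of trace at most $\|\nu_0\Psi(T)\|^2$ (cf.~Eq.~\ref{eq:b}). Their overlaps with $\Psi(T)$ are the components of $q\gamma\psi$. Eq.~\ref{eq:final} therefore gives
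\begin{equation}\label{eq:gamma}
{\rm tr}\,\big|Nq\gamma q-S_-S_-^\dagger\big|\le C\varepsilon\Lambda(T)^2,\qquad\|q\gamma\psi\|\le C\varepsilon\sigma .
\end{equation}
The trace norm bounds the summed differences of ordered eigenvalues. Hence Eq.~\ref{eq:main} holds with $n_{j+1}^{\rm NO}$ replaced by the eigenvalues $\tilde n_j$ of $Nq\gamma q$. By interlacing, $\tilde n_j\ge n^{\rm NO}_{j+1}$. With $\xi={\rm tr}\,q\gamma q\le C\sigma^2\le1/4$, the Schur complement formula gives
\[
\sum_j(\tilde n_j-n^{\rm NO}_{j+1})=n_1^{\rm NO}-N(1-\xi)\le\frac{N\|q\gamma\psi\|^2}{1-2\xi}\le C\varepsilon^2\Lambda(T)^2 .
\]
This completes the proof of Eq.~\ref{eq:main}.

For an observable $o$ we choose the single component $O=qop+poq$, i.e.~$f=-\tilde f=qo\psi$. The transport turns $f$ into $S^\dagger qo\psi$. Acting on $\Psi(T)$, the operators $\hat o-\langle\psi,o\psi\rangle$ and $A(O)$ differ by at most $2\|o\|\,\|\nu\Psi(T)\|$. Thus Eq.~\ref{eq:final} yields
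\begin{equation}\label{eq:obs}
\big|\langle\hat o\rangle-\langle\psi,o\psi\rangle\big|+\Big|\Delta\hat o-\frac{\|S^\dagger qo\psi\|}{\sqrt N}\Big|\le C\|o\|\,K(T)^2\frac{\Lambda(T)^2}{N}.
\end{equation}
At fixed $T$ this is trace-norm convergence of $\gamma$ at the rate $1/N$, compared with $N^{-1/6}$ in Ref.~\cite{Ros19}. It also extends the fixed-time variance formula of Ref.~\cite{BenA13} to contact interactions and long times.

In its range of validity, Eq.~\ref{eq:obs} explains two observations of Ref.~\cite{Bre13}. First, mean values deviate from the GPE only at second order in $\Lambda/\sqrt N$, while fluctuations appear at first order. Second, let $u$ be the most stretched direction at time $T$. Then $\|S^\dagger qo\psi\|=e^{r_1}|\int dx\,o\,{\rm Re}(\psi^*u)|$ up to an error $e^{r_2}\|o\|$, and $u$ is also the leading eigenvector of $S_-S_-^\dagger$. If $r_1$ dominates, one orbital therefore carries the excited atoms (Eq.~\ref{eq:gamma}) and shapes $g^{(2)}$ (Eq.~\ref{eq:g2}).

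\subsection{Wave chaos and the depletion rate}\label{sec:chaos}
Consider a trajectory for which, with some step $\tau$,
\begin{equation}\label{eq:reg}
\lim_{t\to\infty}\frac{\ln\|S(t,0)\|}{t}=\lambda>0,\qquad\lambda_\tau\equiv\lim_{J\to\infty}\frac1{J\tau}\sum_{i=1}^J\ln(15\ell_i)<\frac32\lambda .
\end{equation}
This is the typical situation for sustained chaos. Take any ergodic invariant probability measure of the GPE (modulo the global phase) with bounded energy and Lyapunov exponent $\lambda>0$. Both limits exist almost surely by the ergodic theorems of Kingman \cite{Kin68} and Birkhoff. By Eqs.~\ref{eq:sub} and \ref{eq:comp}, $\lambda_\tau\ge\lambda$, and the mean of $\lambda_\tau$ tends to $\lambda$ as $\tau\to\infty$. Hence almost every trajectory satisfies Eq.~\ref{eq:reg} for some integer $\tau$.

Put $R_k=\frac32\ln\Lambda(k\tau)-\sum_{i\le k}\ln(15\ell_i)$. Then $R_k=2\omega k+o(k)$ with $\omega>0$, and
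\begin{equation}
K(J\tau)=\sum_{k\le J}e^{R_k-R_J}=e^{o(J)}.
\end{equation}
Between grid points, $K(T)\le1+CK(t_{J-1})$. Thus $\varepsilon=e^{\lambda T+o(T)}/\sqrt N$, and Eq.~\ref{eq:main} gives, as $N\to\infty$,
\begin{equation}\label{eq:rate}
\Nex(T)=[1+o(1)]\,\Lambda(T)^2=N^{\alpha+o(1)}\qquad\text{at}\quad T=\alpha\frac{\ln N}{2\lambda},\quad0<\alpha<1 .
\end{equation}
The depletion rate is exactly $2\lambda$. The law cannot extend to $\alpha>1$, since $\Nex\le N$.

Macroscopic depletion follows from an argument due to Pliss \cite{Pli72}. Call $J$ a record if $R_J-\omega J\ge R_k-\omega k$ for all $k\le J$. The running maximum grows linearly and has bounded increments, so the records have positive lower density. At a record, $K(J\tau)\le(1-e^{-\omega})^{-1}$. For a small fixed $\delta$, a large record $J$ and any $N$ with $\delta\le\Lambda(J\tau)^2/N\le2\delta$, Eq.~\ref{eq:main} gives
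\begin{equation}
\Nex(J\tau)\ge\tfrac12\delta N,\qquad J\tau=[1+o(1)]\frac{\ln N}{2\lambda}.
\end{equation}
From one record to the next, $\Lambda^2$ grows by at least $15^{4/3}$. These ranges of $N$ are therefore disjoint, and their union has positive lower logarithmic density.

\subsection{Lifetime of an unstable condensate}\label{sec:life}
A sharper result holds for all large $N$ if $\lambda>0$ and $\psi$ is stationary or periodic up to a phase, $\psi(t+t_p)=e^{-i\vartheta}\psi(t)$. Constants may now depend on the orbit.

By its polar decomposition, $e^{i\vartheta}S(t_p,0)$ is an orthogonal operator plus a compact one. Its spectrum outside the unit circle thus consists of isolated eigenvalues of finite multiplicity. It follows that $S(t,0)$ is the sum of a part of fixed finite rank, with norm of order $(1+t)^\beta e^{\lambda t}$, and a remainder $O(e^{\lambda't})$ with $0<\lambda'<\lambda$. Here $\beta+1$ is the size of the largest Jordan block at the spectral radius. By Eq.~\ref{eq:comp}, the exponents beyond this rank contribute $O((1+t)^2e^{2\lambda't})$ to $\Lambda^2$. Hence
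\begin{equation}
c(1+t)^\beta e^{\lambda t}\le\Lambda(t)\le C(1+t)^\beta e^{\lambda t}.
\end{equation}
We choose $\tau$ as a multiple of $t_p$ so large that $15\Lambda(\tau)\le e^{5\lambda\tau/4}$. The terms of Eq.~\ref{eq:K} are then at most $Ce^{-\lambda(T-t_k)/4}$, and $K$ is bounded uniformly in $T$. Consequently $\Nex+1=\Lambda^2[1+O(\Lambda/\sqrt N)]$ as long as $\Lambda^2\le cN$. For every sufficiently small fixed $\delta>0$, the depletion first reaches $\delta N$ at
\begin{equation}\label{eq:life}
t_\delta=\frac{\ln N}{2\lambda}-\frac\beta\lambda\ln\ln N+O(1).
\end{equation}
The second term is absent if the leading eigenvalues are semisimple.

Such states exist in arbitrarily shallow lattices. Take $V=V_A\cos2k_0x$ with $V_A>0$ and $k_0=\pi/l$, a ring whose length $L$ is an even multiple of $l$, and $g=V_AL$. The standing wave $\psi(0)=\sqrt{2/L}\,\sin k_0x$ is stationary because $V+g|\psi|^2=V_A$. It belongs to the family whose stability was studied in Ref.~\cite{Bro01}. We verify its instability directly.

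Consider perturbations with Bloch wave number $\pm k$, $0<k<k_0$, on which $q$ acts as the identity. In the rotating frame, the real and imaginary parts of $u$ obey
\[
\dot u_1=L_-u_2,\quad\dot u_2=-L_+u_1,\qquad L_-=-\tfrac12(\partial_x^2+k_0^2),\quad L_+=L_-+4V_A\sin^2k_0x .
\]
At the zone edge $k=k_0$ we have $L_-\ge0$, so $L_+$ is strictly positive. By continuity it remains so at $k=k_0-2\pi/L$ for large $L$. There $L_-$ is invertible and has the negative eigenvalue $(k^2-k_0^2)/2$. The compact Hermitian operator $L_+^{-1/2}L_-^{-1}L_+^{-1/2}$ then has a negative eigenvalue $-\lambda_0^{-2}$. This yields a solution of $-L_-L_+u_1=\lambda_0^2u_1$, so $\lambda\ge\lambda_0>0$. For this system Eq.~\ref{eq:life} holds with no further assumption, however small $V_A$ is compared with the kinetic energy $k_0^2/2$.

\section{Summary and Conclusions}
We have shown that the stretching exponents of the GPE determine the occupation numbers of the exact many-body state of a one-dimensional BEC in a potential landscape. For typical chaotic trajectories the depletion grows at the rate $2\lambda$ up to any fraction of the Ehrenfest time. For unstable stationary and periodic states the law remains valid until a finite fraction of the atoms is excited, which fixes the lifetime. The same estimates quantify why mean values are less sensitive to the depletion than $g^{(2)}$.

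Our results concern an initially pure condensate and end at a small depleted fraction, so they do not describe saturation or thermalization. We have not evaluated the constants, nor $K$ for the trajectories simulated in Ref.~\cite{Bre13}. For a cloud whose peak density decays to zero, the asymptotic exponent vanishes and the finite-time law, Eq.~\ref{eq:main}, is the relevant statement.

\appendix
\section{Short-time estimates for the contact interaction}
We replace $w$ by smooth even functions of shrinking support with $\int w=g$ and $\int|w|=|g|$, and prove all bounds uniformly in this regularization. It suffices to treat finite sums over $\mu$. The bounds then pass to the limit. Indeed, at fixed $N$ the quadratic forms converge in norm on $H^1$, so $e^{-itH}$ converges strongly. By Gronwall's inequality and the energy bound, $\psi$ converges in $L^2\cap L^\infty$, and hence $S$ converges strongly.

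We drop the bosonic symmetry and regard the auxiliary space in Eq.~\ref{eq:O} as a non-interacting particle $0$. Where it is present, $H$ stands for $h_0+H$. We write $w_{ij}=w(x_i-x_j)$ and $G_{ij}=|w_{ij}|^{1/2}$ for $0\le i,j\le N$, $i\ne j$. Both $v$ and $G_{ij}p_j$ are bounded by $C$.

\subsection{Smoothing of collisions}
We first prove a smoothing estimate in the sense of Kato \cite{Kat66} (see \cite{Fro09} for its use with the free dynamics in mean-field limits):
\begin{equation}\label{eq:res}
\|G_{ij}(H-z)^{-1}\|\le a\,|{\rm Im}\,z|^{-3/4}\qquad\text{for }|{\rm Im}\,z|\ge\kappa_0,
\end{equation}
with $a,\kappa_0$ independent of $N$. Let $\langle x\rangle=(1+x^2)^{1/2}$. Whenever Eq.~\ref{eq:res} holds, $G_{ij}$ is bounded by $\sqrt2a(2^n\kappa)^{1/4}$ on the spectral subspace $|H-E|\le2^n\kappa$. Summing over dyadic shells gives, for real $E$ and $\kappa\ge\kappa_0$,
\begin{equation}\label{eq:dy}
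\|G_{ij}\langle(H-E)/\kappa\rangle^{-1/3}\|\le Ca\kappa^{1/4},\qquad\|G_{ij}(H-z)^{-1}G_{kl}\|\le Ca^2|{\rm Im}\,z|^{-1/2}.
\end{equation}

Suppose first that neither $i$ nor $j$ interacts with any particle. Removing $V(x_i)+V(x_j)$ costs a factor of two if $\kappa_0\ge1+4\sup|V|$. We diagonalize the other particles and the total momentum of the pair. In the relative coordinate the squared Hilbert-Schmidt norm is $|g|\int\frac{dk}{2\pi}|k^2-E-z|^{-2}\le C|{\rm Im}\,z|^{-3/2}$, uniformly in $E$. The same holds for the sum on the ring. This proves Eq.~\ref{eq:res} for such a pair, with a constant $a_0$.

We now show $a\le2a_0$ for all Hamiltonians obtained from $H$ by deleting pair interactions, by induction on the number of remaining pairs. Given $i,j$, let $H'$ omit the interactions involving $i$ or $j$. Their prefactors sum to at most $2$. If there are any, $H'$ satisfies Eq.~\ref{eq:dy} with $2a_0$. For the best constant $a$, which is finite as $w$ is bounded, the resolvent identity then gives $a\le a_0+Ca_0^2\kappa_0^{-1/2}a$. A large $\kappa_0$ closes the induction.

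\subsection{Space-time norms}
On $L^2(dt)$ with values in the many-body space, let $F=-i\partial_t+H$ and $\|y\|_\theta=\|\langle F/\kappa\rangle^\theta y\|$. These are norms of Bourgain type \cite{Bou93}. We denote the spaces with $\theta=1/3$ and $\theta=-1/3$ by $X$ and $X'$. For time-dependent operators, $|D|$ is the norm from $X$ to $X'$, and $\mn M$ is the larger of the norms of $M$ and $M^\dagger$ on $X$. By duality, $|MDM'|\le\mn M\,|D|\,\mn{M'}$. A Fourier transform in $t$ turns Eq.~\ref{eq:dy} into
\begin{equation}\label{eq:G}
\|G_{ij}y\|_0\le C\kappa^{1/4}\|y\|_X,\qquad|w_{ij}|\le C\kappa^{1/2}.
\end{equation}
If $M$ and $\dot M\equiv\partial_tM+i(HM-MH)$ are bounded, then $\mn M$ is finite and
\begin{equation}\label{eq:mult}
\mn M\le\sup_t\|M\|+|\dot M|/\kappa .
\end{equation}
To see this, use $(F+i\kappa)M=M(F+i\kappa)-i\dot M$, which bounds $M$ at $\theta=2/3$ by $\mn M+|\dot M|/\kappa$. The same holds for $M^\dagger$. Interpolation with $\theta=0$ gives $\mn M^2\le\sup_t\|M\|\,(\mn M+|\dot M|/\kappa)$, which implies Eq.~\ref{eq:mult}.

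\subsection{Counting of excitations}
With $w'_{jk}=w_{jk}-v_j$ we have $p_kw'_{jk}p_k=0$ and
\begin{equation}\label{eq:qdot}
\dot q_j=\frac{i}{N-1}\sum_{k\ne j}(p_jw'_{jk}q_j-q_jw'_{jk}p_j)=\frac{i}{N-1}\sum_{k\ne j}[w'_{jk},q_j].
\end{equation}
Eqs.~\ref{eq:G} and \ref{eq:mult} give $\mn{q_j}\le2$ for large $\kappa$. Let $n=\mathcal N+1$ and $B_j=q_jn^{-1/2}$. The column $B=(B_1,\dots,B_N)$ is a contraction. We show that $B_*=\max(1,\mn B)$ is bounded uniformly in $N$.

Let $\Pi^a_{kl}$ project onto the states in which exactly $a$ of the atoms $k,l$ lie outside $\psi$. The part of $H-\sum_j(h_j+v_j)$ that raises $n$ by $d=1,2$ is
\[
D_d=\frac1{N-1}\sum_{k<l}q_kq_l(w_{kl}-v_k-v_l)\Pi^{2-d}_{kl},
\]
because the block from $\Pi^0$ to $\Pi^1$ vanishes. We have $n^{-1}q_kq_l=B_kB_l$, and $G_{kl}\Pi^{2-d}_{kl}$ is bounded. By Eq.~\ref{eq:G} and the Cauchy-Schwarz inequality in $k,l$, the operator $n^{-1}D_d$ thus maps $L^2$ to $X'$ with norm at most $C\kappa^{1/4}B_*^2$. The derivative of a function $\phi(n)$ is $i\sum_d[D_d+D_d^\dagger,\phi(n)]$, and
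\[
[D_d,\phi(n)]=n^{-1}D_d\,(n+d)[\phi(n)-\phi(n+d)].
\]
Call $\phi$ slowly varying if $|\phi|\le C$ and $|\phi(n+1)-\phi(n)|\le C/n$. For such $\phi$, and for $|\alpha|\le1$, we obtain
\begin{equation}\label{eq:ndot}
|\dot\phi|+|n^{-\alpha}(n^\alpha)\dot{}\,|+|(n^\alpha)\dot{}\,n^{-\alpha}|\le C\kappa^{1/4}B_*^2 .
\end{equation}

Now $\dot B=B\,n^{1/2}(n^{-1/2})\dot{}+(\dot q_jn^{-1/2})_j$. The first term is at most $C\kappa^{1/4}B_*^3$. By Eq.~\ref{eq:qdot}, the second is, up to phases, the average over $k$ of the three terms
\[
p_jw'_{jk}B_j,\qquad q_jp_kw'_{jk}p_jB_k,\qquad B_kq_jw'_{jk}p_j\Big[p_k\sqrt{1+2/n}+q_k\sqrt{1+1/n}\Big].
\]
We apply them to $y$ and pair with a column $(y'_j)$. The summands are at most $C\kappa^{1/2}$ times $\|y_j'\|_X\|B_jy\|_X$, $\|y'_j\|_X\|B_ky\|_X$ and $\|B_kq_jy_j'\|_X\|y\|_0$, respectively. By Cauchy-Schwarz in $j,k$, each term contributes at most $C\kappa^{1/2}B_*$ to $|\dot B|$. Eq.~\ref{eq:mult} yields $B_*\le1+C\kappa^{-1/2}B_*^3$.

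At fixed $N$ and $w$, $B_*$ is continuous in $\kappa$ and tends to $1$ as $\kappa\to\infty$. It cannot cross the value $2$ while $8C\kappa^{-1/2}<1$. Hence $B_*\le2$ above a threshold for $\kappa$ that is independent of $N$ and $w$. By Eqs.~\ref{eq:mult} and \ref{eq:ndot}, $\mn{\phi(n)}\le C$ for slowly varying $\phi$.

It follows that $\sum_{i\ne j}\|\Pi_{ij}^an^{-a/2}y\|_X^2\le CN^{2-a}\|y\|_X^2$. Let $Y_{ij}$ act only on the particles $0,i,j$, with $|Y_{ij}|\le C$. We claim that
\begin{equation}\label{eq:block}
\Big|\frac1{N^2}\sum_{i\ne j}\Pi^a_{ij}Y_{ij}\Pi^{a'}_{ij}\,\nu^{-1}\Big|\le C\qquad\text{if }a+a'\ge2 .
\end{equation}
Indeed, the sum with $n^{-a/2}$ inserted on the left and $n^{-a'/2}$ on the right is at most $CN^{2-(a+a')/2}$. The block shifts $n$ by $a-a'$, so the remaining factor is $[\max(n+a-a',1)/n]^{a/2}\nu^{(a+a')/2-1}$. This function is slowly varying.

\subsection{Propagation over one step}
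For $\alpha=\frac12,1$, the vector $y(r)=\nu^\alpha e^{-i(r-s)H}\Phi$ solves $Fy=Dy$, with $|D|\le C\kappa^{1/4}$ by Eq.~\ref{eq:ndot}. Let $y_+=1_{r>s}\,e^{-\kappa(r-s)}y$. Then
\[
y_+=1_{r>s}\,e^{-(r-s)(\kappa+iH)}y(s)+(F-i\kappa)^{-1}Dy_+ .
\]
The first term lies in $X$, since jumps in time are allowed for $\theta<1/2$. The resolvent maps $X'$ to $X$ with norm at most $1/\kappa$. For a fixed large $\kappa$ we conclude that $\|y_+\|_X\le C\|y(s)\|$. For any unit vector $\Xi$, the function $1_{[s,t]}e^{\kappa(r-s)}e^{-i(r-t)H}\Xi$ is bounded by $C$ in $X$. Pairing the two gives, for every $D'$,
\begin{equation}\label{eq:duh}
\Big\|\int_s^tdr\,e^{-i(t-r)H}D'(r)y(r)\Big\|\le C|D'|\,\|\nu^\alpha\Phi\|.
\end{equation}
The choice $D'=D$ proves Eq.~\ref{eq:short1}.

It remains to prove Eq.~\ref{eq:short2}. Let $\|O\|\le1$ and $O(r)=e^{-i(r-t)h_0}O^{t\to r}$, so that the $e_\mu$ evolve with $h$. We multiply $O(r)$, and the operators $O'$ and $\Gamma$ below, by a smooth time cutoff that equals one on $[s,t]$ and vanishes outside $[s-1,t+1]$. Its derivative adds only bounded terms outside $[s,t]$. By Eq.~\ref{eq:lin},
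\begin{equation}\label{eq:Oprime}
O'\equiv\partial_rO+ih_0O+i[h+v,O]=-i\sum_\mu e_\mu\otimes(qa_\mu p+pa_\mu q),\quad a_\mu=w*(\psi^*f_\mu+\psi\tilde f_\mu^*).
\end{equation}
Eq.~\ref{eq:lin} also gives $\|S(r,t)\|\le e^{C|r-t|}$. Hence $\Gamma=\sum_\mu|e_\mu\rangle\langle\tilde f_\mu|$, acting on particle $0$, is bounded and has a bounded derivative, so $\mn\Gamma\le C$. For the same reason the sum of the terms $pa_\mu q$ in $O'$ is bounded.

The vector $\mathbf f=\sum_\mu e_\mu\otimes f_\mu$ obeys a Schr\"odinger equation with Hamiltonian $h_0+h_1$, a bounded perturbation, and the source $\Gamma q_1w_{01}\,\psi\otimes\psi$. By Eqs.~\ref{eq:G} and \ref{eq:mult} for two non-interacting particles, this source is bounded in $X'$. Its Duhamel integral is therefore bounded, and Gronwall's inequality gives $\|\mathbf f\|\le C$. Thus $\|O(r)\|\le C$. For $O=O_*$ this is the bound $\Lambda(t,s)\le C$.

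The only singular part of $O'_i$ is $-i\Gamma q_iw_{0i}|\psi\otimes\psi\rangle\langle\psi|$, so $|O'_i|\le C$. The full derivative is
\[
\dot O_i=O'_i+\frac{i}{N-1}\sum_{j\ne i}Y_{ij},\qquad Y_{ij}=[w'_{ij},O_i],\qquad|Y_{ij}|\le C\kappa^{1/2}\mn{O_i}.
\]
For large $\kappa$, Eq.~\ref{eq:mult} gives $\mn{O_i}\le C$, and so $|Y_{ij}|\le C$. Since $p_jY_{ij}p_j=0$, the blocks of $iY_{ij}$ with $a+a'\le1$ have $p_i$ on both sides and exactly one $q_j$. Using $\langle\psi|[w_{ij},O_i]|\psi\rangle_i=\sum_\mu e_\mu\otimes a_\mu(x_j)$ and Eq.~\ref{eq:Oprime}, we find that they sum to $-p_iO'_j$. On $[s,t]$, therefore,
\[
\dot A(O)=\frac1{N(N-1)}\sum_{i\ne j}\Big(q_iO_j'+i\sum_{a+a'\ge2}\Pi^a_{ij}Y_{ij}\Pi^{a'}_{ij}\Big).
\]
The blocks of $q_iO'_j$ have $a+a'=3$. By Eq.~\ref{eq:block}, $\dot A(O)=D'\nu$ with $|D'|\le C$. The vector in Eq.~\ref{eq:short2} is exactly the integral in Eq.~\ref{eq:duh} with this $D'$ and $\alpha=1$. This proves Eq.~\ref{eq:short2}.

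\end{document}
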